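\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}{Reduction}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\utwo}{\underline{2}}

\begin{document}
\title{A short proof that Springer fibers for $E_7$ are paved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a connected reductive complex group $G$ with Lie algebra $\fg$, and write $\cB=\cB(G)$ for its flag variety, whose points are the Borel subalgebras of $\fg$. Those containing a given nilpotent element $N$ form the Springer fiber $\cB_N$. A semisimple element $s\in G$ with $\Ad(s)N\in\CC^*N$ acts on $\cB_N$, and we denote its fixed locus by $\cB_N^s$. For $s=1$ this is the Springer fiber itself.

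We call a variety $X$ \emph{paved} if it has closed subsets $\emptyset=X_0\subset\dots\subset X_n=X$ such that each $X_i\setminus X_{i-1}$ is isomorphic to an affine space. Varieties are reduced, and may be reducible or empty. Being paved is preserved by taking products and by passing to a union of connected components.

\medskip

Pavings of Springer fibers were found by Spaltenstein in types $A_n$ and $E_6$ \cite{Sp1,Sp2}, and by De Concini, Lusztig and Procesi for the classical groups \cite{DLP}. See \cite{Fr,Xue} for generalizations and for types $G_2$ and $F_4$. Type $E_7$ was settled by De Concini and Maffei \cite{DM}. We give a simpler proof of their theorem, which we state in a form suited to induction.

\begin{theorem}\label{main}
Suppose that the root system of $G$ is simply laced of rank at most $7$, for instance of type $E_7$. Then $\cB_N^s$ is paved for all $N$ and $s$ as above.
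\end{theorem}

The method of \cite{DLP} replaces $\cB_N^s$ by certain smooth subvarieties $X_U$ of smaller flag varieties. In \cite{DM} these are enumerated for the classes $E_7(a_4)$ and $E_7(a_5)$, and shown to be unirational by means of a graph of blow ups. Most of them then reduce to rational varieties of dimension at most two. The remaining thirteen are treated by computations in Schubert cells, with a further blow up argument for one of them.

\medskip

Two ideas let us do without the enumeration, the graph and the Schubert cell computations. The first is that, if $s$ is carried through the induction, we may discard every $U$ which contains an irreducible summand of the ambient module. Outside the class $E_7(a_5)$, each $X_U$ that survives has dimension at most two or is the product of $\PP^1$ with a ruled surface. The second idea deals with $E_7(a_5)$. We map $X_U$ to $\PP^1$ and remove one fiber. Over the remaining affine line there is an action of $\CC^*$ which varies from fiber to fiber, and whose fixed locus consists of points and affine lines. It is read off from the single formula \eqref{Qt}.

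\medskip

The other ingredients come from earlier work. Lemma \ref{torus} is a standard form of the Bia{\l}ynicki-Birula decomposition, and Reduction \ref{red1} is from \cite{DLP}. The use of rational surfaces in this problem is due to Xue \cite{Xue}, and is also part of \cite{DM}. The equations \eqref{equations} appear in \cite{DM}, as does a version of Reduction \ref{red2} for summands of dimension one. We include proofs of all these, and we assume no earlier case of Theorem \ref{main}.

\section{Recollections and reductions}

We shall use two criteria for the existence of a paving.

\begin{lemma}\label{torus}
Let $\CC^*$ act on a smooth quasi-projective variety $X$, and suppose that $\lim_{z\to0}z\cdot x$ exists in $X$ for every $x\in X$. If $X^{\CC^*}$ is paved, then so is $X$.
\end{lemma}

\begin{proof}
For a connected component $F$ of $X^{\CC^*}$, the points with limit in $F$ form a locally closed subvariety $F^+$, and the limit map $F^+\to F$ is a Zariski locally trivial bundle of affine spaces. This does not require $X$ to be complete; see \cite[Theorem 4.1]{BB1} or \cite[Theorem 1.5]{JS}. Over an affine base such a bundle is isomorphic to a vector bundle \cite{BCW}, so over an affine space it is trivial by the Quillen--Suslin theorem. Hence $F^+$ is paved.

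We order the $F^+$ as in \cite{BB2}. Embed $X$ equivariantly in the projective space of a representation \cite{Su}. The points of $X$ whose lowest nonzero weight component has weight at least $m$ form a closed set. On the locus where that weight equals $m$ the limit map is a linear projection, so the connected components of this locus are among the $F^+$.
\end{proof}

\begin{lemma}\label{surface}
Let $X$ be a smooth projective variety of dimension at most $2$. Suppose that there is a morphism $X\to\PP^1$ whose nonempty fibers are connected and have rational irreducible components. Then $X$ is paved.
\end{lemma}

\begin{proof}
Each connected component of $X$ is a union of fibers, so we may take $X$ connected. Either $X$ is a single fiber, or the morphism is onto and its general fiber, being smooth, is a point or $\PP^1$. Thus $X$ is rational, in the last case by the Noether--Enriques theorem \cite[Theorem III.4]{Be}.

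Only surfaces need further argument. A smooth projective rational surface is obtained by blowing up points, starting from $\PP^2$ or from a $\PP^1$-bundle over $\PP^1$ \cite[Theorem V.10]{Be}, and these are paved. Blowing up a point in a cell of dimension $0$, $1$ or $2$ replaces that cell by, respectively, $\PP^1$, an affine line meeting a $\PP^1$ in one point, or a line bundle over $\PP^1$. All three are paved.
\end{proof}

We also recall a standard fact. If $\sigma\in G$ is semisimple, then $H=Z_G(\sigma)^\circ$ is reductive and its roots form a subsystem of those of $G$. The connected components of $\cB^\sigma$ are $H$-orbits, and
\begin{equation}\label{fixed}
\fb\longmapsto\fb\cap\operatorname{Lie}H
\quad\text{maps each component of $\cB^\sigma$ isomorphically onto $\cB(H)$.}
\end{equation}
The same holds for the fixed locus $\cB^\lambda$ of a one-parameter subgroup $\lambda$, since $\lambda(2)$ generates a Zariski dense subgroup of $\lambda(\CC^*)$.

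\medskip

We prove Theorem \ref{main} by induction on the number of roots, the case of a torus being trivial. \emph{From now on we assume the theorem, for all $N$ and $s$, for groups with fewer roots than $G$.}

There is a homomorphism $\varphi:SL_2\to G$ whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $N$. Put $\lambda(z)=\varphi(\operatorname{diag}(z,z^{-1}))$. One can choose $\varphi$ so that $s=s_0\lambda(z_0)$, where $z_0\in\CC^*$ and $s_0$ is a semisimple element commuting with the image of $\varphi$ \cite[2.4]{KL}. Let $\fg=\bigoplus\fg_i$ be the decomposition into weight spaces for $\lambda$, so that $N\in\fg_2$. Let $G_0$ be the centralizer of $\lambda$, and $P$ the parabolic subgroup with Lie algebra $\fg_{\ge0}$. The element $N$ is \emph{distinguished} if every one-parameter subgroup commuting with the image of $\varphi$ is central in $G$.

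\begin{reduction}\label{red1}
The variety $\cB_N^\lambda$ is smooth. To prove Theorem \ref{main} it suffices to pave $\cB_N^\lambda$ when $G$ is simple and $N$ is distinguished.
\end{reduction}

\begin{proof}
Let $\cO$ be one of the finitely many $P$-orbits in $\cB$. By the Bruhat decomposition it contains a point $\fb$ fixed by $\lambda$. The representation theory of $\mathfrak{sl}_2$ gives $[\fg_{\ge0},N]=\fg_{\ge2}$, so the map
\[
P\longrightarrow\fg_{\ge2},\qquad p\longmapsto\Ad(p^{-1})N,
\]
is smooth. The inverse image of the linear subspace $\fb\cap\fg_{\ge2}$ is therefore smooth. It is also the inverse image of $\cO\cap\cB_N$ under the smooth surjection $P\to\cO$, $p\mapsto p\fb$. Hence $\cO\cap\cB_N$ is smooth, and so are its fixed loci under $s$ and under $\lambda$.

For $p\in P$ the element $\lambda(z)p\lambda(z)^{-1}$ has a limit in $G_0$ as $z\to0$. So every point of $\cO$ has its limit in $G_0\fb$, and $\cO^\lambda=G_0\fb$ is a connected component of $\cB^\lambda$. In particular $\cB_N^\lambda$ is smooth. Now order the orbits by dimension and apply Lemma \ref{torus} to the action of $\lambda$ on each $\cO\cap\cB_N^s$. We find that it is enough to pave
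\[
(\cB_N^s)^\lambda=(\cB_N^\lambda)^{s_0}.
\]

Let $\sigma$ be any noncentral semisimple element commuting with the image of $\varphi$, and let $H=Z_G(\sigma)^\circ$. By \eqref{fixed}, $(\cB_N^\lambda)^\sigma$ is a disjoint union of copies of $\cB(H)_N^{\lambda(2)}$, so it is paved by induction. We may therefore suppose that $s_0$ is central, and we have to pave $\cB_N^\lambda$. If $N$ is not distinguished, a noncentral one-parameter subgroup $\mu$ commutes with the image of $\varphi$. Its fixed locus in $\cB_N^\lambda$ is paved, as we see by taking $\sigma=\mu(2)$, and Lemma \ref{torus} applies. Finally, $\cB_N^\lambda$ is the product of the corresponding varieties for the simple factors of $G$.
\end{proof}

Assume then that $G$ is simple and $N$ is distinguished. Choose a maximal torus containing $\lambda(\CC^*)$ and a set $\Pi$ of simple roots for which $\lambda$ is dominant. Every label $\langle\alpha,\lambda\rangle$, $\alpha\in\Pi$, equals $0$ or $2$ \cite{BC}, and we write $\Pi=\Pi_0\sqcup\Pi_2$ accordingly. The simple roots of $G_0$ are those in $\Pi_0$, and
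\[
\fg_2=\bigoplus_{\alpha\in\Pi_2}V_\alpha,\qquad N=\sum_{\alpha\in\Pi_2}N_\alpha .
\]
Here $V_\alpha$ is the sum of the root spaces for the roots in $\alpha+\mathbb Z\Pi_0$. It is the irreducible $G_0$-module of lowest weight $\alpha$. Since $[\fg_0,N]=\fg_2$, the $G_0$-orbit of $N$ is open in $\fg_2$, and in particular no $N_\alpha$ is zero.

Fix a connected component $G_0\fb\simeq\cB(G_0)$ of $\cB^\lambda$ and put $U=\fb\cap\fg_2$. What we have to pave is the smooth projective variety
\[
X_U=G_0\fb\cap\cB_N=\{g\fb : g\in G_0,\ N\in gU\}.
\]
The subspace $U$ is stable under the Borel subgroup of $G_0$ which fixes $\fb$. The center of $G_0$ acts on the $V_\alpha$ by distinct characters, so $U$ is the sum of the subspaces $U_\alpha=U\cap V_\alpha$.

\begin{reduction}\label{red2}
We may assume that $0\ne U_\alpha\ne V_\alpha$ for every $\alpha\in\Pi_2$.
\end{reduction}

\begin{proof}
If $U_\alpha=0$, then $X_U$ is empty. Suppose that $U_\alpha=V_\alpha$. Let $L\supset G_0$ be the Levi subgroup with simple roots $\Pi\setminus\{\alpha\}$, and let $\fl$ be its Lie algebra. Then $N'=N-N_\alpha$ lies in $\fl\cap\fg_2$, and for $g\in G_0$ the conditions $N\in g\fb$ and $N'\in g\fb\cap\fl$ are equivalent. By \eqref{fixed}, intersection with $\fl$ identifies $G_0\fb$ with a connected component of $\cB(L)^\lambda$. It thus identifies $X_U$ with a union of connected components of $\cB(L)_{N'}^{\lambda(2)}$, which is paved by induction.
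\end{proof}

Suppose now that $\beta\in\Pi_0$ has no neighbor in $\Pi_0$, and that some $\alpha\in\Pi_2$ has $\beta$ as its only neighbor in $\Pi_0$. Then $V_\alpha$ has dimension two, and the factor of $\cB(G_0)$ corresponding to $\beta$ is $\PP(V_\alpha)$. By Reduction \ref{red2}, $U_\alpha$ is a line, and the coordinate of $g\fb$ in this factor is $gU_\alpha$. On $X_U$ this coordinate is therefore constant, equal to $\CC N_\alpha$. We shall say that $\alpha$ \emph{freezes} $\beta$.

\section{Distinguished nilpotent classes in $A_n$, $D_n$, $E_6$}\label{small}

If at most one node of $\Pi_0$ is not frozen, then $X_U$ is isomorphic to a closed subset of $\PP^1$, and so is paved. This covers every diagram with at most one label $0$. By the classification of distinguished classes \cite{BC}, three other diagrams occur in the types $A_n$, $D_n$ ($n\le7$) and $E_6$:
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c}
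D_6(a_2)&D_7(a_2)&E_6(a_3)\\[4pt]
\begin{matrix}\utwo&0&2&0&\utwo\\&&&2\end{matrix}&
\begin{matrix}2&\utwo&0&2&0&\utwo\\&&&&2\end{matrix}&
\begin{matrix}\utwo&0&2&0&\utwo\\&&0\end{matrix}
\end{array}
\]
The upper row is a chain, and the lower node is joined to the node above it. Each underlined node freezes the adjacent node labeled $0$. In each case at most one node of $\Pi_0$ is left, so $X_U$ is paved.

\section{Distinguished nilpotent classes in $E_7$}

Here four distinguished diagrams have more than one label $0$ \cite{BC}:
\[
\begin{array}{r@{\quad}c@{\qquad\quad}r@{\quad}c}
E_7(a_2):&\begin{matrix}2&\utwo&0&2&0&\utwo\\&&2\end{matrix}&
E_7(a_3):&\begin{matrix}\utwo&0&2&0&\utwo&2\\&&0\end{matrix}\\[16pt]
E_7(a_4):&\begin{matrix}\utwo&0&2&0&0&2\\&&0\end{matrix}&
E_7(a_5):&\begin{matrix}0&0&2&0&0&2\\&&0\end{matrix}
\end{array}
\]
The argument of Section \ref{small} disposes of the first two.

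In the last two, $\Pi_0$ has three components, lying below, to the right of and to the left of the branch node. Taking them in this order, we write
\[
[\fg_0,\fg_0]=\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)\oplus\mathfrak{sl}(C),
\]
where $\dim A=2$, $\dim B=3$, and $\dim C$ is $2$ for $E_7(a_4)$ and $3$ for $E_7(a_5)$. A point of $\cB(G_0)$ is a triple of complete flags $(A_\bullet,B_\bullet,C_\bullet)$, indexed by dimension. The module $V_\alpha$ is $B$ for the rightmost node and $A^\vee\otimes B^\vee\otimes C^\vee$ for the branch node, where $\vee$ denotes the dual. The corresponding components of $N$ are a vector $v\in B$ and a trilinear form $Q$ on $A\times B\times C$.

Consider the Borel subgroup fixing a triple of flags. Its stable subspaces in $B$ are the $B_\ell$. Its stable subspaces in $A\otimes B\otimes C$ are sums of subspaces $A_i\otimes B_j\otimes C_k$, because the weights have multiplicity one and each weight vector generates such a subspace. Apply this to the annihilator of $U_\alpha$, for $\alpha$ the branch node. We find that $X_U$ is defined by conditions of the form
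\begin{equation}\label{equations}
v\in B_\ell,\qquad Q(A_i,B_j,C_k)=0\quad\text{for all }(i,j,k)\in I,
\end{equation}
together, in the case $E_7(a_4)$, with the condition that freezes $C_1$. Here $I$ is a set of triples of positive indices, which we shall not need to determine. By Reduction \ref{red2}, $\ell$ is $1$ or $2$. Thus $B_\bullet$ always lies in the surface
\[
\Sigma=\{B_\bullet : v\in B_2\},
\]
which is the blow up of $\PP(B)$ at the point $\CC v$.

\begin{lemma}\label{lines}
Suppose that the image of $X_U$ in $\PP(A)\times\Fl(C)$ is contained in a finite disjoint union of curves isomorphic to $\PP^1$. Then $X_U$ is paved.
\end{lemma}

\begin{proof}
The part $X$ of $X_U$ over one of these curves is open and closed in $X_U$, so it is a smooth closed subvariety of $\PP^1\times\Sigma$. If $X=\PP^1\times\Sigma$, it is paved. Otherwise $\dim X\le2$, and we check that Lemma \ref{surface} applies to the projection $X\to\PP^1$.

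Once $A_\bullet$ and $C_\bullet$ are fixed, the equations with $j=3$ do not depend on the flag $B_\bullet$. The condition $v\in B_1$, if present, reads $B_1\subset\CC v$. So a nonempty fiber has the form
\[
\{B_\bullet\in\Sigma : B_1\subset K_1,\ B_2\subset K_2\}
\]
for two subspaces $K_1,K_2$ of $B$. If $K_2\ne B$, then $B_2=K_2$ and the fiber is $\PP(K_1\cap K_2)$. If $K_2=B$, the fiber is the inverse image of $\PP(K_1)$ in the blow up. This is a point, a $\PP^1$, two copies of $\PP^1$ meeting in a point, or $\Sigma$. All these are connected and have rational components.
\end{proof}

\subsection{The case $E_7(a_4)$}
The flag $C_\bullet$ is frozen and $\PP(A)\simeq\PP^1$, so $X_U$ is paved by Lemma \ref{lines}.

\subsection{The case $E_7(a_5)$}
A basis of $A$ turns $Q$ into a pair of linear maps $Q',Q'':B\to C^\vee$. For a general element $(v,Q)$ of $\fg_2$, the map $Q'$ is invertible, and the operator $x=(Q')^{-1}Q''$ has distinct eigenvalues and admits $v$ as a cyclic vector. Since the $G_0$-orbit of $N$ is open, after conjugating by $G_0$ we may assume this for $N$. Let $f$ be the characteristic polynomial of $x$, a monic cubic. Using $Q'$ to identify $C^\vee$ with $B$, we obtain
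\[
B=C^\vee=\CC[x]/(f),\qquad A=\langle1,x\rangle,\qquad v=1,\qquad Q(a,b,c)=c(ab).
\]
There are two possibilities for $I$.

\subsubsection*{Some triple in $I$ has $j=3$}
Then $Q(A_1,B,C_1)=0$ on $X_U$, so multiplication by a generator of $A_1$ is not surjective. Hence $A_1=\CC(x-\theta)$ for one of the three roots $\theta$ of $f$, and $C_1$ is the annihilator of the plane $(x-\theta)B$. For each of these three choices, $C_2$ varies in $\PP(C/C_1)\simeq\PP^1$. So Lemma \ref{lines} applies.

\subsubsection*{No triple in $I$ has $j=3$}
Now the equations \eqref{equations} involve only $v$ and the restriction of $Q$ to $A\times B_2\times C$. We use the morphism
\[
\pi:X_U\longrightarrow\PP(B/\CC v)\simeq\PP^1
\]
which records $B_2$. For $t\in\CC$ define the polynomial
\[
w_t=\frac{f(x)-f(t)}{x-t}.
\]
It is monic of degree two in $x$, and its coefficient of $x$ is $t$ plus a constant. So the planes containing $v=1$ are $E_t=\langle1,w_t\rangle$ and $E_\infty=\langle1,x\rangle$, and $t$ is an affine coordinate on $\PP(B/\CC v)$. We shall pave the open set $\pi^{-1}(\mathbb A^1)$ and its complement $\pi^{-1}(\infty)$.

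For $t\in\CC$ take the bases
\[
(x-t,\ 1)\ \text{ of }A,\qquad (1,\ w_t)\ \text{ of }E_t,\qquad (x-t,\ 1,\ w_t)\ \text{ of }C^\vee,
\]
and the dual basis of $C$. Let $(a_0,a_1)$, $(b_0,b_1)$ and $(c_0,c_1,c_2)$ be the resulting coordinates on $A$, $E_t$ and $C$. Then $v=(1,0)$. Since $(x-t)w_t=-f(t)$ in $\CC[x]/(f)$, the restriction of $Q$ to $A\times E_t\times C$ is
\begin{equation}\label{Qt}
Q_t=a_0b_0c_0+\bigl(a_1b_0-f(t)\,a_0b_1\bigr)c_1+a_1b_1c_2 .
\end{equation}
The bases depend polynomially on $t$. They therefore identify $\pi^{-1}(\mathbb A^1)$ with a closed subvariety of
\[
Z=\mathbb A^1\times\PP^1\times\PP^1\times\Fl(\CC^3),
\]
where the four factors record $t$, the line $A_1$, the line $B_1\subset E_t$ and the flag $C_\bullet$.

Let $z\in\CC^*$ act on $Z$ by
\[
t\mapsto t,\qquad a_i\mapsto z^{i}a_i,\qquad b_j\mapsto z^{j}b_j,\qquad c_k\mapsto z^{-k}c_k .
\]
This fixes $v$ and every monomial in \eqref{Qt}, so it preserves $\pi^{-1}(\mathbb A^1)$. That variety is smooth, being open in $X_U$. All limits exist in it, because the fibers of $\pi$ are projective and stable. In each of the three sets of coordinates the weights are distinct, so $Z^{\CC^*}$ is a disjoint union of finitely many copies of $\mathbb A^1$. The fixed locus in $\pi^{-1}(\mathbb A^1)$ is a closed subset of $Z^{\CC^*}$, hence a finite disjoint union of points and affine lines. By Lemma \ref{torus}, $\pi^{-1}(\mathbb A^1)$ is paved.

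Over $\infty$, the bases $(1,x)$, $(1,x)$ and $(1,x,x^2)$ of $A$, $E_\infty$ and $C^\vee$ give $v=(1,0)$ and
\[
Q_\infty=a_0b_0c_0+(a_1b_0+a_0b_1)c_1+a_1b_1c_2 .
\]
When $f(t)\ne0$, taking $-f(t)b_1$ and $-c_2/f(t)$ as new coordinates turns $Q_t$ into $Q_\infty$ and leaves $v$ unchanged. Thus $\pi^{-1}(\infty)\simeq\pi^{-1}(t)$ for general $t$. By generic smoothness the latter is a smooth projective variety, possibly empty, and we have just seen that $\CC^*$ acts on it with finitely many fixed points. So it is paved, again by Lemma \ref{torus}.

Hence $X_U$ is paved in every case, and Theorem \ref{main} is proved. \qed

\end{document}
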